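\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\ }
\setlist{itemsep=1pt,topsep=3pt}

\title{A Short Proof that Inverse Suffix Array Queries\\
Take Constant Time in Compact Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse suffix array of a text $T\in[0\dd\sigma)^n$ records, for each
position, how many suffixes are lexicographically smaller than the one starting
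there. Kempa and Kociumaka (2026) showed that its entries can be retrieved in
$\Oh(1)$ time from an index of $\Oh(n\log\sigma)$ bits, and that the index can
be built deterministically in $\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ time
within the same space. Their proof combines a reduction from a companion paper
with an extensive toolkit for packed sequences.

We give a short, direct proof of this theorem, with the same bounds for every
alphabet size. A single formula answers all queries, whether or not the
position lies in a periodic part of the text. It uses two ranks from the
intermediate rounds of a radix sort and one entry of a table of size
$n^{1-\Omega(1)}$. The index is built by running the radix sort once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T=T[0]\cdots T[n-1]$ be a text over the alphabet $[0\dd\sigma)$. The
\emph{inverse suffix array} of $T$ is the array $\ISA[0\dd n)$ in which
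$\ISA[j]$ is the number of nonempty suffixes of $T$ lexicographically smaller
than $T[j\dd n)$. An \emph{inverse suffix array query} asks for $\ISA[j]$, given
$j$.

Writing the array down costs $\Theta(n\log n)$ bits, against
$\Theta(n\log\sigma)$ bits for the text. The compressed suffix
array~\cite{GV05} and the FM-index~\cite{FM05} were the first indexes to fit in
the smaller, \emph{compact}, bound. For a long time the best query time in
compact space was $\Oh(\log_\sigma^{\epsilon}n)$, for any fixed $\epsilon>0$.
Thankachan~\cite{Tha26} lowered it to $\Oh(\log\log n/\log\log\sigma)$, and
Kempa and Kociumaka~\cite{KK26a} then reached $\Oh(1)$.

\subparagraph*{Construction Algorithms}
Compact indexes can be built deterministically in linear time and compact
working space~\cite{MNN17}. For a packed text, the time was reduced to
$\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ in~\cite{KK23}, and the constant-time
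index of~\cite{KK26a} attains this bound too.

The proof in~\cite{KK26a} has two parts. The first is a reduction to
\emph{prefix special rank} queries, imported from a companion
paper~\cite{KK26b}. It refines the reduction of~\cite{KK23}, which rests on
string synchronizing sets~\cite{KK19} and handles periodic positions separately,
with the help of range counting. The second part is a data structure for prefix
special rank. Its construction uses packed routing procedures, generalized
wavelet trees, and a temporary index for prefix select queries.

\begin{framed}
\noindent\textbf{Question.} Is there a short proof that gives both the constant
query time and the sublinear-time construction?
\end{framed}

\paragraph{Our Results}
We give such a proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{KK26a}}]\label{th:main}
Let $2\le\sigma\le n$. From the packed representation of
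$T\in[0\dd\sigma)^n$, a deterministic algorithm builds an index of
$\Oh(n\log\sigma)$ bits that returns any $\ISA[j]$ in $\Oh(1)$ time. The
algorithm takes $\Oh(n\min(1,\log\sigma/\sqrt{\log n}))$ time and uses
$\Oh(n\log\sigma)$ bits of working space.
\end{theorem}

No result of~\cite{KK23,KK26a,KK26b,Tha26} is used. Apart from the periodicity
lemma, the proof relies on three older tools, stated in
Section~\ref{sec:prelim}: linear-time suffix sorting, deterministic
dictionaries, and synchronizing sets. Table~\ref{tab:compare} shows where the
argument becomes shorter. The suffix array tradeoffs and the conditional lower
bounds of~\cite{KK26a} are separate results, which we do not revisit.

\begin{table}[ht]
\centering\small
\caption{The main steps of the two proofs of Theorem~\ref{th:main}.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
Task & In \cite{KK26a,KK26b} & Here\\
\midrule
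Periodic positions & separate structure with range counting
  & one formula and a small table\\
Joining the two layers & layering lemma, generalized wavelet tree
  & Equation~\eqref{eq:jump}\\
Finding block endpoints & temporary prefix-select index
  & binary search\\
Distributing per-item data & wavelet tree, ungrouping, gathering
  & carried along during the sort\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization}
Section~\ref{sec:overview} outlines the proof and attributes its ingredients.
Section~\ref{sec:prelim} fixes notation and states the tools.
Section~\ref{sec:radix} solves an auxiliary problem on integers, and
Section~\ref{sec:isa} derives Theorem~\ref{th:main} from it.

\section{Technical Overview}\label{sec:overview}

\paragraph{Data Structure and Query Algorithm}
We sample $\Oh(n/\tau)$ text positions, at most
$\tau=\Theta(\log_\sigma n)$ apart, and sort their suffixes. Suppose that we
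now sort the samples stably by the preceding letter, then by the letter before
that, and so on. After $\ell$ steps, this radix sort has ordered the suffixes
that start $\ell$ positions before a sample. If the next sample is $\ell$
positions ahead of $j$, let $\rho(j)$ be the rank of $j$ in this order.

The samples are chosen so that $\ISA[j]-\rho(j)$ is determined by the text from
$j$ to slightly beyond the next synchronizing position. Consequently, every $j$
has a counterpart $j^*$ in one of at most $n^{3/20}$ \emph{representative gaps}
between synchronizing positions, with
\begin{equation}\label{eq:main}
  \ISA[j]=\ISA[j^*]+\rho(j)-\rho(j^*).
\end{equation}
A representative gap may be very long, but then it has a short period $p$. The
differences $\ISA[j+p]-\ISA[j]$ turn out to be monotone along the gap. Their sum
telescopes, so they change only $\Oh(\sqrt{\tau n})$ times. Hence
$n^{1-\Omega(1)}$ numbers describe $\ISA$ on all representative gaps, and we can
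afford to compute each of them slowly.

To evaluate $\rho$, we view the sort as processing one bit per round. Every
$\Theta(\log\log n)$ rounds, we give each sample a \emph{hint} of
$\Oh(\log\log n)$ bits from which its rank can be recovered. Counters cover the
rounds in between.

\paragraph{Construction Algorithm}
We run the sort on records of $\Oh(\sqrt{\log n})$ bits, many per word, and write
the hints into the records as we go. The records are unpacked only once every
$\Theta(\sqrt{\log n})$ rounds.

\paragraph{Relation to Earlier Work}
The problem of Section~\ref{sec:radix} is prefix special rank up to an additive
offset, arranged as in the wavelet matrix~\cite{CNO15}. Combining a coarse layer
of hints with a fine layer of counters is the design of~\cite{KK26a}. The hints
are the common-prefix bucketing of Belazzougui, Boldi, Pagh, and
Vigna~\cite{BBPV09}, whose monotone hash functions were applied to text indexes
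in~\cite{BN14,Tha26}. The counters follow Jacobson~\cite{Jac89}. Working in
stages of $\sqrt{\log n}$ bits comes from~\cite{CP10,BGKS15,MNV16} and is also
done in~\cite{KK26a}. Ranking a suffix through the next synchronizing position is
the approach of~\cite{KK19,KK23}, and Lemmas~\ref{lem:gap}
and~\ref{lem:sort} adapt arguments of~\cite{KK19}. The monotonicity in
Lemma~\ref{lem:monotone} is an instance of the order preservation that underlies
the LF mapping~\cite{FM05}. To our knowledge, the new elements are
formula~\eqref{eq:main}, the encoding of the representative gaps, and the
construction by one forward run of the sort.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Positions and ranks start at $0$, logarithms are binary, and
$L=\lceil\log n\rceil$. We write $[a\dd b]$ and $[a\dd b)$ for integer intervals.
Strings are ordered lexicographically by $\prec$, and tuples by $<$. The
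shortest period of a string $X$ is $\per(X)$. We need one standard consequence
of the periodicity lemma~\cite{FW65}.

\begin{fact}\label{fact:fw}
If $Y$ is a substring of $X$ and $|Y|\ge2\,\per(X)$, then $\per(Y)=\per(X)$.
\end{fact}

\subsection{Model of Computation}

We use the word RAM with $\Theta(\log n)$-bit words and assume that $n$ exceeds a
suitable constant. A \emph{packed} array stores entries of equal bit length
next to each other, so any $\Oh(L)$ consecutive bits can be read or written in
$\Oh(1)$ time. A function with at most $L/2$ input bits and $\Oh(L)$ output bits,
computable in $L^{\Oh(1)}$ time, can be tabulated in
$\sqrt n\,L^{\Oh(1)}=o(n/L)$ time and space. We use a constant number of such
\emph{lookup tables} and do not mention their cost again.

\subsection{Suffix Sorting, Dictionaries, and Synchronizing Sets}

The following three algorithms are deterministic, and their working space in
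words is bounded by their running time.

\begin{theorem}[\cite{KSB06}]\label{th:sufsort}
The suffixes of a length-$N$ string over $[0\dd N^{\Oh(1)})$ can be sorted in
$\Oh(N)$ time.
\end{theorem}

\begin{theorem}[\cite{HMP01}]\label{th:dict}
Given $N$ key--value pairs of $\Oh(\log N)$ bits each, with distinct keys, a
dictionary of $\Oh(N)$ words with $\Oh(1)$ lookup time can be built in
$\Oh(N\log N)$ time.
\end{theorem}

\begin{theorem}[{\cite[Definition~3.1 and Theorem~8.11]{KK19}}]\label{th:sync}
Fix a constant $\mu<\frac15$. Given a packed text $T\in[0\dd\sigma)^n$ and a
positive integer $\tau\le\mu\log_\sigma n$, one can compute in $\Oh(n/\tau)$ time
a set $S_0\subseteq[0\dd n-2\tau]$ of size $\Oh(n/\tau)$ such that:
\begin{enumerate}
\item for $i,j\in[0\dd n-2\tau]$ with $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, we have
  $i\in S_0$ if and only if $j\in S_0$;
\item for $i\in[0\dd n-3\tau+1]$, we have $S_0\cap[i\dd i+\tau)=\emptyset$ if and
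  only if $\per(T[i\dd i+3\tau-1))\le\tau/3$.
\end{enumerate}
\end{theorem}

\section{Radix Rank Queries}\label{sec:radix}

\subsection{Problem Definition}

\begin{framed}
\noindent\textsc{Indexing for Radix Rank Queries}
\begin{description}
\item[Input:] Nonnegative integers $W_0,\dots,W_{m-1}<\sqrt n$, where
  $n/L\le m\le n$.
\item[Output:] A data structure that, given a \emph{round} $k$ and an
  \emph{item} $i\in[0\dd m)$, returns
  \[
    \pi_k(i)=|\{i'\in[0\dd m):x_k(i')<x_k(i)\}|,
    \qquad\text{where }x_k(i)=(W_i\bmod 2^k)\cdot m+i.
  \]
\end{description}
\end{framed}

We call $x_k(i)$ the \emph{key} of $i$ in round $k$. The number $\pi_k(i)$ is the
position of $i$ after a stable sort by the $k$ lowest bits. In particular,
$\pi_0$ is the identity. For any one $k$, counting sort computes the whole
permutation $\pi_k$ in $\Oh(m+\sqrt n)=\Oh(m)$ time and words.

\subsection{Checkpoints}

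Fix a round $k$ and let $b=L^3$. \emph{Block} $q$ consists of the items $i$ with
$\lfloor\pi_k(i)/b\rfloor=q$, so there are $\Oh(m/L^3)$ blocks. Let $d_q$ be the
least $d\ge0$ for which $\lfloor x_k(i)/2^d\rfloor$ takes the same value on the
whole block, and let $v_q$ be that value. The \emph{label} of the block is
$(d_q,v_q)$, and the \emph{hint} of an item $i$ in it is
$(d_q,\pi_k(i)\bmod b)$. \emph{Checkpoint} $k$ consists of the hints, indexed by
item, and a dictionary that maps the label of each block to its number.

\begin{proposition}\label{pr:checkpoint}
A checkpoint occupies $\Oh(m\log L)$ bits and returns $\pi_k(i)$ in $\Oh(1)$
time, given $i$ and $W_i$. It can be built in $\Oh(m)$ time. Given the first and
last item of every block, the labels and the dictionary can be built in
$\Oh(m/L^2)$ time.
\end{proposition}

\begin{proof}
We first check that the labels are distinct. A block with label $(0,v)$ consists
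of the single item with key $v$. By minimality of $d$, a block with label $(d,v)$
and $d>0$ has one key below $(2v+1)2^{d-1}$ and one key at least this number.
Blocks are intervals of the sorted order, so at most one block has this property.

\step{Components}
A hint takes $\Oh(\log L)$ bits. By Theorem~\ref{th:dict}, the dictionary takes
$\Oh(m/L^3)$ words.

\step{Queries}
Read the hint $(d,r)$ of $i$, look up $(d,\lfloor x_k(i)/2^d\rfloor)$ to obtain
$q$, and return $qb+r$.

\step{Construction}
A label is found in $\Oh(L)$ time from the first and last key of its block, by
trying $d=0,1,\dots$. Theorem~\ref{th:dict} also spends $\Oh(L)$ time per block.
To build the entire checkpoint, compute $\pi_k$ by counting sort, then the labels
and the dictionary, and finally the hints.
\end{proof}

\subsection{Counters on Small Universes}

Let $\lambda=\lfloor\frac14\log L\rfloor$. For an array $Y[0\dd m)$ of
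$\lambda$-bit integers, and for $e\in[0\dd\lambda]$, $y\in[0\dd2^e)$, and
$r\in[0\dd m)$, define
\[
  F_Y(e,y,r)=|\{r'\in[0\dd m):(Y[r']\bmod2^e,\,r')<(y,r)\}|.
\]

\begin{proposition}\label{pr:counters}
Given $Y$ in packed form, one can build in $\Oh(m/\sqrt L)$ time, and within
$\Oh(m\log L)$ bits, a structure that evaluates $F_Y$ in $\Oh(1)$ time.
\end{proposition}

\begin{proof}
Let $u=\lceil L^{3/4}\rceil$. For $r\le r'$, the difference
$F_Y(e,y,r')-F_Y(e,y,r)$ counts the entries of $Y[r\dd r')$ congruent to $y$
modulo $2^e$. Since $u\lambda=o(L)$, a lookup table gives this count whenever
$r'-r\le u$.

\step{Components}
We keep $Y$. For each of the $\Oh(L^{1/4})$ pairs $(e,y)$, we store $F_Y(e,y,r)$
in full when $u^2$ divides $r$. When $u$ divides $r$, we store its difference
from the last full value, in $\Oh(\log L)$ bits. These values take
$\Oh(L^{1/4}(mL/u^2+m\log L/u))=\Oh(m)$ bits.

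\step{Queries}
Add one full value, one stored difference, and one count from the table.

\step{Construction}
For each $e$, take $y=0,1,\dots,2^e-1$ in turn and scan $Y$ in steps of $u$,
carrying the running count over from one $y$ to the next. This takes
$\Oh(L^{1/4}m/u)=\Oh(m/\sqrt L)$ time.
\end{proof}

\subsection{Putting Everything Together}

\begin{theorem}\label{th:radix}
Let $a,\tau$ be positive integers with $a\tau\le L$. In
$\Oh(m\min(\tau,\sqrt L))$ time, and within $\Oh(m)$ words, one can build a
structure that returns $\pi_{a\ell}(i)$ in $\Oh(1)$ time for all
$\ell\in[0\dd\tau)$ and $i\in[0\dd m)$.
\end{theorem}

\begin{proof}
We keep the numbers $W_i$. If $\tau\le\sqrt L$, we build the checkpoints
$0,a,\dots,(\tau-1)a$ one by one. This takes $\Oh(m\tau)$ time, and they occupy
$\Oh(m\tau\log L)=\Oh(mL)$ bits. For $\tau>\sqrt L$, we show how to support all
rounds $k<L$ after $\Oh(m\sqrt L)$ time.

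\step{Components}
Let $h=\lambda\lceil\sqrt L/\lambda\rceil=\Theta(\sqrt L)$. A \emph{stage} is an
interval of rounds $[k_0\dd k_0+h)$, where $k_0<L$ is a multiple of $h$. For every
multiple $k$ of $\lambda$ in a stage, we store checkpoint $k$ and the structure of
Proposition~\ref{pr:counters} for the array $Y_k$ defined by
\[
  Y_k[\pi_k(i)]=\lfloor W_i/2^k\rfloor\bmod2^\lambda .
\]
There are $\Oh(L/\log L)$ such rounds, so the total size is $\Oh(mL)$ bits. The
hints of a stage share one packed array, whose $i$th entry holds the $h/\lambda$
hints of item $i$ in $\Oh(\sqrt L)$ bits.

\step{Queries}
Sorting the order of round $k$ stably by the next $e$ bits gives the order of
round $k+e$. Thus, if $\lambda$ divides $k$ and $e\le\lambda$, then
\begin{equation}\label{eq:jump}
  \pi_{k+e}(i)=F_{Y_k}(e,\,Y_k[r]\bmod2^e,\,r),\qquad\text{where }r=\pi_k(i).
\end{equation}
Checkpoint $k$ supplies $r$, so a query takes $\Oh(1)$ time.

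\step{Construction}
We first note that~\eqref{eq:jump} can be inverted. The value
$F_{Y_k}(\lambda,y,r')$ is nondecreasing in the pair $(y,r')$, and the largest
pair for which it is at most $\pi_{k+\lambda}(i)$ is $(Y_k[r],r)$. Binary search
therefore recovers $\pi_k(i)$ from $\pi_{k+\lambda}(i)$ in $\Oh(L)$ time.
Repeating this down to round $0$, we can \emph{trace back} the item at a given
position of a checkpoint round $k$ in $\Oh(L^2)$ time. This uses only the
structures for $Y_0,Y_\lambda,\dots,Y_{k-\lambda}$.

We process the stages in increasing order. In stage $[k_0\dd k_0+h)$, item $i$ is
represented by a \emph{record} of $\Theta(\sqrt L)$ bits, which contains bits
$k_0,\dots,k_0+h-1$ of $W_i$ and slots for $h/\lambda$ hints.
\begin{enumerate}
\item Compute $\pi_{k_0}$ by counting sort. Write the record of each item $i$ at
  position $\pi_{k_0}(i)$ of a packed array.
\item For $k=k_0,\dots,k_0+h-1$, the records are in the order of round $k$. If
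  $\lambda$ divides $k$, perform (a)--(d); otherwise perform only (d).
  \begin{enumerate}
  \item Extract $Y_k$ from the records and apply Proposition~\ref{pr:counters}.
  \item Trace back the first and last item of every block of round $k$. Build
    the labels and the dictionary by Proposition~\ref{pr:checkpoint}.
  \item Write the hints $(d_q,0),(d_q,1),\dots$ into the consecutive records of
    each block $q$.
  \item Partition the records stably by bit $k$, zeros first.
  \end{enumerate}
\item Compute $\pi_{k_0+h}$ by counting sort. For each $i$, copy the hints from
  the record at position $\pi_{k_0+h}(i)$ to entry $i$ of the stage's hint array.
\end{enumerate}
To implement Step~2, cut each block into \emph{batches} of consecutive records, as
many as fit in $L/4$ bits. There are $\Oh(m/\sqrt L)$ batches. The effect of the
extraction in (a), of (c), and of (d) on a batch depends only on its contents and
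on $\Oh(\log L)$ further bits, namely its size, its offset in the block, $d_q$, and
$k-k_0$. Each is therefore one table lookup. In (d), the lookup returns two
subsequences and their lengths. We append them to two packed lists, which are
concatenated at the end of the round. Step~(b) takes
$\Oh((m/L^3)\cdot L^2)$ time.

Hence each of the $\Oh(L)$ rounds takes $\Oh(m/\sqrt L)$ time. Steps~1 and~3 take
$\Oh(m)$ time in each of the $\Oh(\sqrt L)$ stages. The total is $\Oh(m\sqrt L)$.
The temporary arrays occupy $\Oh(m)$ words and are reused.
\end{proof}

\section{Inverse Suffix Array Queries}\label{sec:isa}

Let $a=\lceil\log(\sigma+1)\rceil$ and $\tau=\lfloor\log n/(20a)\rfloor$. If
$\tau=0$, then $\log\sigma=\Omega(\log n)$, and Theorem~\ref{th:main} follows by
computing $\ISA$ with Theorem~\ref{th:sufsort} and storing it. So assume
$\tau\ge1$. Then $\tau=\Theta(\log_\sigma n)$, $\tau\le\frac1{20}\log_\sigma n$,
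and $2^{a\tau}\le n^{1/20}$.

\subsection{Gaps and Samples}\label{sec:samples}

Compute the set $S_0$ of Theorem~\ref{th:sync}. Then add $1$ to every letter, and
put $T[i]=0$ for all integers $i\notin[0\dd n)$. From now on, the suffix $T_i$ is
the infinite string $T[i]T[i+1]\cdots$. These changes do not affect the order of
the suffixes starting in $[0\dd n)$. Using a lookup table on $\tau$ letters at a
time, we repack the text in $\Oh(n/\tau)$ time with $a$ bits per letter. Any
fragment of length at most $3\tau$ can then be read in $\Oh(1)$ time as a number
in base $2^a$, with its first letter most significant.

Let $S=S_0\cup[n-2\tau+1\dd n)$, so that $|S|=\Oh(n/\tau)$ and $n-1\in S$. The
added positions are exactly the $i\in[0\dd n)$ for which $T[i\dd i+2\tau)$
contains a zero. Hence, for all $i,j\in[0\dd n)$:
\begin{description}
\item[Consistency:] if $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, then $i\in S$ if and
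  only if $j\in S$;
\item[Density:] if $S\cap[i\dd i+\tau)=\emptyset$, then $i\le n-3\tau+1$ and
  $\per(T[i\dd i+3\tau-1))\le\tau/3$.
\end{description}
For $j\in[0\dd n)$, define
\[
  s(j)=\min\{s\in S:s\ge j\},\qquad t(j)=s(j)-j,\qquad D_j=T[j\dd s(j)+2\tau).
\]
The \emph{gap} of $s\in S$ is the interval $\{j\in[0\dd n):s(j)=s\}$. It is
\emph{long} if it has more than $\tau$ elements.

\begin{lemma}\label{lem:gap}
Let $j\in[0\dd n)$ and $s=s(j)$.
\begin{enumerate}[label=(\alph*)]
\item If $D_j$ is a prefix of $T_i$ for an integer $i$, then $i\in[0\dd n)$ and
  $t(i)=t(j)$.
\item If $t(j)\ge\tau$, then all substrings of $T[j\dd s+2\tau-1)$ of length at
  least $\tau$ have the same shortest period
  $p=\per(T[s-\tau\dd s))\le\tau/3$. Moreover,
  $T[s+2\tau-1]\ne T[s+2\tau-1-p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $c\in[0\dd t(j)]$ we have $T[i+c]=T[j+c]\ne0$, so $i+c\in[0\dd n)$. By
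consistency, $i+c\in S$ if and only if $j+c\in S$.

(b) By density, each window $T[i\dd i+3\tau-1)$ with $i\in[j\dd s-\tau]$ has
shortest period at most $\tau/3$. Consecutive windows share at least $\tau$
letters, so by Fact~\ref{fact:fw} they all have the same shortest period $p$. Then
$p$ is the shortest period of their union $T[j\dd s+2\tau-1)$, and
Fact~\ref{fact:fw} gives the first claim. If the period extended by one more
letter, consistency would give $s-p\in S$, although $j\le s-p<s(j)$.
\end{proof}

The \emph{samples} are the positions in $P=\{j\in[0\dd n):\tau\text{ divides
}t(j)\}$. A gap with $g$ elements contains $\lceil g/\tau\rceil$ samples, so
$m=|P|$ satisfies $n/\tau\le m\le n/\tau+|S|=\Oh(n/\tau)$. The first sample at or
after $j$ is $j+\ell(j)$, where $\ell(j)=t(j)\bmod\tau$.

We list the samples $z$ from left to right, each with $s(z)$. For each interval
$[c\tau\dd(c+1)\tau)$, we store a bit mask of its samples and the number of
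earlier samples. This takes $\Oh(n/\tau)$ time and words. With a lookup table for
counting bits, we can then find the list entry of $j+\ell(j)$, and hence $s(j)$,
$t(j)$, and $\ell(j)$, in $\Oh(1)$ time.

\subsection{Sorting the Samples}

\begin{lemma}\label{lem:sort}
The suffixes $T_z$ with $z\in P$ can be sorted in $\Oh(n/\tau)$ time. Afterwards,
$T_i$ and $T_j$ can be compared in $\Oh(1)$ time for any $i,j\in[0\dd n)$.
\end{lemma}

\begin{proof}
Give each $j\in[0\dd n]$ the \emph{signature}
$\kappa(j)=(T[j\dd j+3\tau),\eta(j))$. Here $\eta(j)=0$ if $j=n$ or $t(j)<\tau$.
Otherwise, with $s$ and $p$ as in Lemma~\ref{lem:gap}(b),
\[
  \eta(j)=\begin{cases}
    t(j)-n&\text{if }T[s+2\tau-1]<T[s+2\tau-1-p],\\
    n-t(j)&\text{if }T[s+2\tau-1]>T[s+2\tau-1-p].
  \end{cases}
\]
A lookup table gives $p$, so a signature is computed in $\Oh(1)$ time. We claim
that, for $i\ne j$,
\begin{equation}\label{eq:signature}
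  \kappa(i)<\kappa(j)\implies T_i\prec T_j,\qquad\qquad
  \kappa(i)=\kappa(j)\implies i,j<n\text{ and }t(i)=t(j).
\end{equation}
We may assume that the first components agree, which forces $i,j<n$. If $t(i)$ or
$t(j)$ is below $\tau$, then Lemma~\ref{lem:gap}(a) gives $t(i)=t(j)$, and the
signatures are equal. Otherwise, by Lemma~\ref{lem:gap}(b), $T_i$ and $T_j$ follow
the same infinite periodic string for exactly $t(i)+2\tau-1$ and $t(j)+2\tau-1$
letters. Suffixes that leave this string with a smaller letter precede those that
leave it with a larger one. Among the former, leaving earlier makes a suffix
smaller, and among the latter it makes a suffix larger. This is the order of
$\eta$, and $\eta$ determines $t$, which proves~\eqref{eq:signature}.

Form a string of length $m$ by writing the symbol $(T[z],\kappa(z+1))$ for each
sample $z$, from left to right. By~\eqref{eq:signature}, samples with different
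symbols are ordered as their symbols are. If distinct samples $z,z'$ have equal
symbols, then $z+1,z'+1<n$ and $t(z+1)=t(z'+1)$. The next samples are then $z+c$
and $z'+c$ for the same $c\le\tau$, and $T[z\dd z+c)=T[z'\dd z'+c)$. By induction,
the suffixes of the new string are ordered as the suffixes $T_z$ are. Its symbols
have $\Oh(\log m)$ bits, so Theorem~\ref{th:sufsort} applies. We store the
resulting rank with each sample.

To compare $T_i$ and $T_j$, compare their signatures. If these are equal, then
$\ell(i)=\ell(j)$ and the first $\ell(i)$ letters agree, so the ranks of the
samples $i+\ell(i)$ and $j+\ell(j)$ decide.
\end{proof}

This yields a slow query algorithm, which we use only during the construction.

\begin{lemma}\label{lem:slow}
After $\Oh(n/\tau)$-time preprocessing, any $\ISA[j]$ can be computed in
$\Oh(n^{1/20}L^3)$ time.
\end{lemma}

\begin{proof}
For a sample $z$, let $g_z\le\tau$ be its distance from the previous sample, or
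from $-1$ if there is none. Every position in $[0\dd n)$ equals $z-\ell$ for
exactly one pair with $z\in P$ and $\ell\in[0\dd g_z)$. Distribute the samples, in
the order of Lemma~\ref{lem:sort}, into at most $n^{1/20}\tau$ arrays according to
$(T[z-\tau\dd z),g_z)$. For a fixed array and a fixed $\ell<g_z$, the suffixes
$T_{z-\ell}$ appear in increasing order. Binary search counts those smaller than
$T_j$ in $\Oh(L)$ time, and $\ISA[j]$ is the sum of these counts.
\end{proof}

\subsection{Representative Gaps}

The \emph{context} of $s\in S$ is the string $T[s-\tau\dd s+2\tau)$. There are at
most $n^{3/20}$ contexts. For each context that occurs, choose an element of $S$
that has this context and whose gap is as large as possible. We call its gap
\emph{representative}. For $j\in[0\dd n)$, let $s^*$ be the element chosen for the
context of $s(j)$, and define
\[
  j^*=s^*-t(j),\qquad\qquad \rho(j)=|\{z\in P:T_{z-\ell(j)}\prec T_j\}|.
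\]

\begin{lemma}\label{lem:transfer}
The position $j^*$ lies in a representative gap, and
$\ISA[j]-\ISA[j^*]=\rho(j)-\rho(j^*)$.
\end{lemma}

\begin{proof}
The gap of $s^*$ is at least as large as that of $s(j)$, so it contains $j^*$.
Thus $t(j^*)=t(j)$, and $\ell(j^*)=\ell(j)$; call the latter value $\ell$. We also
have $D_j=D_{j^*}$. Indeed, if $t(j)<\tau$, both strings are the same suffix of the
common context. Otherwise, by Lemma~\ref{lem:gap}(b), both arise by extending the
context to the left with the shortest period of its first $\tau$ letters.

Let $I$ be the set of integers $i$ with
$\min(T_j,T_{j^*})\preceq T_i\prec\max(T_j,T_{j^*})$. Every such $T_i$ starts with
$D_j$. By Lemma~\ref{lem:gap}(a), we have $i\in[0\dd n)$ and $t(i)=t(j)$, and hence
$i+\ell\in P$. So $I$ is contained both in $[0\dd n)$ and in $\{z-\ell:z\in P\}$.
Both differences therefore equal $|I|$ if $T_{j^*}\preceq T_j$, and $-|I|$
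otherwise.
\end{proof}

It remains to store $\ISA$ on the representative gaps, whose total length may be
$\Theta(n)$.

\begin{lemma}\label{lem:monotone}
Let $[f\dd s]$ be a long gap and let $p=\per(T[s-\tau\dd s))$. The function
$\delta(j)=\ISA[j+p]-\ISA[j]$ is monotone on $[f\dd s]$ and takes at most
$\sqrt{\tau n}$ distinct values there.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap}(b), we have $p\le\tau/3$ and $T[j+p]=T[j]\ne0$ for all
$j\in[f\dd s]$. In particular, $j+p<n$, so $\delta(j)$ is defined. Let
$j\in[f\dd s)$, and suppose that $T_j\prec T_{j+p}$. Then $\delta(j)$ counts the
positions $i\in[0\dd n)$ with $T_j\preceq T_i\prec T_{j+p}$. All these suffixes
start with the same letter, and deleting it gives
$T_{j+1}\preceq T_{i+1}\prec T_{j+p+1}$. Here $i+1<n$, because
$T_n\prec T_{j+1}$. Hence $0<\delta(j)\le\delta(j+1)$. Symmetrically,
$T_{j+p}\prec T_j$ implies $0>\delta(j)\ge\delta(j+1)$.

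So $\delta$ is monotone and has constant sign. Telescoping gives
\[
  \sum_{j=f}^{s}|\delta(j)|
  =\Bigl|\sum_{j=s+1}^{s+p}\ISA[j]-\sum_{j=f}^{f+p-1}\ISA[j]\Bigr|\le pn .
\]
If $\delta$ takes $v$ distinct values, the left side is at least
$1+\dots+v\ge v^2/2$. Thus $v\le\sqrt{2pn}\le\sqrt{\tau n}$.
\end{proof}

\begin{proposition}\label{pr:table}
In $\Oh(n/\tau)$ time and words, one can build a structure that, given $j$,
returns $j^*$ and $\ISA[j^*]$ in $\Oh(1)$ time.
\end{proposition}

\begin{proof}
Cut each representative gap into \emph{pieces} of length
$B=\lceil n^{1/4}\rceil$, the last one possibly shorter. Call a piece
$[\alpha\dd\beta]$ \emph{regular} if its gap is long and
$\delta(\alpha)=\delta(\beta)$, with $p$ and $\delta$ as in
Lemma~\ref{lem:monotone}. By that lemma, $\delta$ is constant on a regular piece,
and a long gap has at most $\sqrt{\tau n}$ other pieces. A gap that is not long is
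a single piece.

\step{Components}
A table indexed by context stores $s^*$, the left end of its gap, and a pointer to
an array of its pieces. For a regular piece $[\alpha\dd\beta]$, we store $p$,
$\delta(\alpha)$, and $\ISA[\alpha\dd\alpha+p)$. For any other piece, we store
$\ISA[\alpha\dd\beta]$. There are at most $n/B+n^{3/20}$ pieces, so the number of
words is
\[
  \Oh\bigl((n/B+n^{3/20})\,\tau+n^{3/20}\sqrt{\tau n}\,B\bigr)=\Oh(n^{9/10}L).
\]

\step{Queries}
Read the context of $s(j)$, obtain $j^*$, and find its piece $[\alpha\dd\beta]$ by
a division. If the piece is regular, write $j^*=\alpha+cp+r$ with $r\in[0\dd p)$
and return $\ISA[\alpha+r]+c\,\delta(\alpha)$. Otherwise, the answer is stored.

\step{Construction}
One scan of $S$ selects the representative gaps. Testing whether a piece is
regular needs four values of $\ISA$. In total we need $\Oh(n^{9/10}L)$ values, and
Lemma~\ref{lem:slow} computes them in $\Oh(n^{19/20}L^4)=o(n/\tau)$ time.
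\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $z_0,\dots,z_{m-1}$ be the samples in increasing order of their suffixes, and
let $W_i$ be the number representing $T[z_i-\tau\dd z_i)$. Then $W_i<n^{1/20}$,
$n/L\le m\le n$, and $a\tau\le L$, so Theorem~\ref{th:radix} applies.

\step{Components}
The index consists of the repacked text, the arrays of
Section~\ref{sec:samples} together with the rank of each sample, and the
structures of Proposition~\ref{pr:table} and Theorem~\ref{th:radix}. Each takes
$\Oh(n/\tau)$ words, that is, $\Oh(n\log\sigma)$ bits.

\step{Queries}
For $\ell<\tau$, the suffix $T_{z_i-\ell}$ consists of the $\ell$ letters encoded
by $W_i\bmod2^{a\ell}$, followed by $T_{z_i}$. These suffixes are therefore ordered
as the keys $x_{a\ell}(i)$ are. Hence
\[
  \rho(j)=\pi_{a\ell(j)}(i),\qquad\text{where }z_i=j+\ell(j),
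\]
and $\rho$ can be evaluated in $\Oh(1)$ time. Given $j$, we obtain $j^*$ and
$\ISA[j^*]$ from Proposition~\ref{pr:table} and return
$\ISA[j^*]+\rho(j)-\rho(j^*)$. By Lemma~\ref{lem:transfer}, this is $\ISA[j]$.

\step{Construction}
Everything except the structure of Theorem~\ref{th:radix} is built in
$\Oh(n/\tau)$ time. Since $m=\Oh(n/\tau)$ and $\tau=\Theta(\log n/\log\sigma)$, the
total time is
\[
  \Oh\Bigl(\frac n\tau\min(\tau,\sqrt L)\Bigr)
  =\Oh\Bigl(n\min\Bigl(1,\frac{\log\sigma}{\sqrt{\log n}}\Bigr)\Bigr).
\]
Every step is deterministic and works within $\Oh(n/\tau)$ words, which is
$\Oh(n\log\sigma)$ bits.
\end{proof}

\begin{thebibliography}{BGKS15}
\small

\bibitem[BBPV09]{BBPV09}
D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna.
Monotone minimal perfect hashing: Searching a sorted table with $O(1)$ accesses.
In \emph{SODA}, 2009.

\bibitem[BGKS15]{BGKS15}
M.~Babenko, P.~Gawrychowski, T.~Kociumaka, and T.~Starikovskaya.
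Wavelet trees meet suffix trees. In \emph{SODA}, pages 572--591, 2015.

\bibitem[BN14]{BN14}
D.~Belazzougui and G.~Navarro.
Alphabet-independent compressed text indexing.
\emph{ACM Trans. Algorithms}, 10(4), 2014.

\bibitem[CNO15]{CNO15}
F.~Claude, G.~Navarro, and A.~Ord\'o\~nez.
The wavelet matrix: An efficient wavelet tree for large alphabets.
\emph{Inf. Syst.}, 47:15--32, 2015.

\bibitem[CP10]{CP10}
T.~M. Chan and M.~P\u{a}tra\c{s}cu.
Counting inversions, offline orthogonal range counting, and related problems.
In \emph{SODA}, 2010.

\bibitem[FM05]{FM05}
P.~Ferragina and G.~Manzini.
Indexing compressed text. \emph{J. ACM}, 52(4):552--581, 2005.

\bibitem[FW65]{FW65}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16(1):109--114, 1965.

\bibitem[GV05]{GV05}
R.~Grossi and J.~S. Vitter.
Compressed suffix arrays and suffix trees with applications to text indexing and
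string matching. \emph{SIAM J. Comput.}, 35(2):378--407, 2005.

\bibitem[HMP01]{HMP01}
T.~Hagerup, P.~B. Miltersen, and R.~Pagh.
Deterministic dictionaries. \emph{J. Algorithms}, 41(1):69--85, 2001.

\bibitem[Jac89]{Jac89}
G.~Jacobson.
Space-efficient static trees and graphs. In \emph{FOCS}, pages 549--554, 1989.

\bibitem[KK19]{KK19}
D.~Kempa and T.~Kociumaka.
String synchronizing sets: Sublinear-time BWT construction and optimal LCE data
structure. In \emph{STOC}, pages 756--767, 2019. Numbering as in
arXiv:1904.04228.

\bibitem[KK23]{KK23}
D.~Kempa and T.~Kociumaka.
Breaking the $O(n)$-barrier in the construction of compressed suffix arrays and
suffix trees. In \emph{SODA}, pages 5122--5202, 2023.

\bibitem[KK26a]{KK26a}
D.~Kempa and T.~Kociumaka.
Constant-time inverse suffix array queries in compact space and sublinear-time
construction of suffix array indexes. arXiv:2608.19123, 2026.

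\bibitem[KK26b]{KK26b}
D.~Kempa and T.~Kociumaka.
Cell-probe lower bounds and complexity-preserving reductions for suffix array
queries. arXiv:2608.19172, 2026.

\bibitem[KSB06]{KSB06}
J.~K\"arkk\"ainen, P.~Sanders, and S.~Burkhardt.
Linear work suffix array construction. \emph{J. ACM}, 53(6):918--936, 2006.

\bibitem[MNN17]{MNN17}
J.~I. Munro, G.~Navarro, and Y.~Nekrich.
Space-efficient construction of compressed indexes in deterministic linear time.
In \emph{SODA}, pages 408--424, 2017.

\bibitem[MNV16]{MNV16}
J.~I. Munro, Y.~Nekrich, and J.~S. Vitter.
Fast construction of wavelet trees.
\emph{Theor. Comput. Sci.}, 638:91--97, 2016.

\bibitem[Tha26]{Tha26}
S.~V. Thankachan.
Compressed inverse suffix arrays. In \emph{FOCS}, 2026. arXiv:2607.17287.

\end{thebibliography}
\end{document}
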